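\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\Cz{C_{0\text{-u}}}
\def\P{\mathbb{P}}
\def\Vm{\mathcal{V}}
\def\Xm{\mathcal{X}}
\def\Ym{\mathcal{Y}}
\def\ub{\mathbf{u}}
\def\yb{\mathbf{y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Zero-Undetected-Error Capacity of Nested Channels and a Conjecture of Csisz\'ar and Narayan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a receiver may give up on a message but may never accept a wrong one. The highest rate at which it rarely has to give up is the zero-undetected-error capacity. In 1995, Csisz\'ar and Narayan conjectured that this equals the Shannon capacity only if the channel law factorizes over the inputs of a capacity-achieving distribution. This paper disproves the conjecture. It gives a single-letter formula for the zero-undetected-error capacity of every discrete memoryless channel in which the output sets of any two inputs are nested or disjoint. The formula yields an open set of counterexamples for every alphabet size of three or more, while the conjecture holds if either alphabet is binary. The optimal codes are superposition codes whose layers resemble the offset construction from the red alert problem.
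\end{abstract}

\section{Introduction}

Some messages are far worse to misread than to lose. A control command that fails to arrive can be sent again, but one that is decoded incorrectly will be acted upon. The strictest form of protection allows the decoder to declare an erasure with small probability and forbids it from ever producing a wrong message. The largest rate compatible with this demand is the zero-undetected-error capacity $\Cz$, which goes back to Forney \cite{forney68}. No general single-letter formula for it is known. Even the most basic question has remained open: when does this protection come for free, so that $\Cz$ equals the Shannon capacity $C$?

A decoder of this kind can only eliminate codewords that are impossible. It cannot favor one possible codeword over another. This suggests that $\Cz=C$ requires the likelihoods to carry no information beyond their pattern of zeros. Say that a channel $W$ \emph{factorizes} on a set of inputs if there are positive functions $A$ and $B$ such that, for all $x$ in this set,
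\begin{align}
W(y|x)=A(x)B(y)\quad\text{whenever } W(y|x)>0 . \label{e:factor}
\end{align}
Csisz\'ar and Narayan \cite{cn95} proved that $\Cz=C$ if $W$ factorizes on the support of some capacity-achieving input distribution. They conjectured that this condition is also necessary (see also the account in \cite{bls14}).

We show that it is not. More generally, we determine $\Cz$ for all channels with nested output sets, whether or not it equals $C$. This class includes the unidirectional channels, in which noise can lower a symbol but cannot raise it.

The construction shares the notion of an offset with that of Nazer, Shkel, and Draper \cite{nsd13}, who protect one special message on the Gaussian channel. They first fix an offset that serves a one-sided hypothesis test and then pack a full-strength code around it. They show that this beats selecting the suitable codewords from a code drawn over the whole space. Our code is a superposition code: every word in one layer is the offset for a code in the next, and each layer is decoded by a one-sided test. The new step is a choice of offsets under which these tests discard no useful information.

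\subsection{Related Work}

Pinsker and Sheverdyaev \cite{ps70} proved that $\Cz=C$ when the bipartite graph of possible input-output pairs has no cycles. Such channels always factorize. For general channels, a single layer of fixed composition codewords achieves
\begin{align}
\sup_P\ \min_{V\ll W:\ PV=PW} I(P,V), \label{e:single}
\end{align}
where $V\ll W$ means that $V$ vanishes wherever $W$ does \cite{cn95,telatar92,acz96}. Applying (\ref{e:single}) to longer and longer blocks yields $\Cz$ in the limit, and the single-letter bound can be strictly loose \cite{acz96}. Bunte, Lapidoth, and Samorodnitsky \cite{bls14} showed that $\Cz$ tends to the Sperner capacity as the noise vanishes.

The problem is a special case of mismatched decoding \cite{cn95}, where structured codebooks are known to help. Lapidoth \cite{lapidoth96} showed this with product codes on parallel channels. His example does not bear on the conjecture, since a product of factorizing channels factorizes. Superposition codes \cite{cover72} were analyzed under mismatch by Somekh-Baruch \cite{sb15} and by Scarlett, Martinez, and Guill\'en i F\`abregas \cite{smg16}. These are the closest precedents for our codebook, which is a superposition code decoded stage by stage as in multilevel coding \cite{ih77}. Our converse passes to an auxiliary channel whose decoder succeeds whenever the original one does. This device is used for mismatched decoding in \cite{kg21,sb22}. To our knowledge, neither the capacity formula below nor a counterexample to the conjecture has appeared before.

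\section{Problem Statement}

Logarithms are natural and $h(\cdot)$ is the binary entropy function. We write $I(P,V)$ for the mutual information across a channel $V$ with input distribution $P$, and $C(V)$ for its maximum over $P$. Boldface letters denote length-$n$ sequences.

\begin{definition}[Channel]
The \emph{channel} $W$ is memoryless, with finite alphabets $\Xm$ and $\Ym$ and no feedback. The \emph{output set} of an input $x$ is $S(x)=\{y: W(y|x)>0\}$. Every output lies in some $S(x)$.
\end{definition}

\begin{definition}[Encoder]
The \emph{encoder} assigns a codeword in $\Xm^n$ to each of $M$ equally likely messages. Its \emph{rate} is $\frac1n\log M$. A message with codeword $\mathbf{x}$ is \emph{compatible} with $\yb$ if $y_i\in S(x_i)$ for all $i$.
\end{definition}

\begin{definition}[Decoder]
The \emph{decoder} maps $\yb$ to a message or to an erasure. We require that it produce a wrong message with probability zero. In particular, it must erase whenever two or more messages are compatible with $\yb$.
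\end{definition}

\begin{definition}[Capacity]
A rate $R$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some encoder of rate at least $R-\epsilon$ and some such decoder have erasure probability below $\epsilon$. The supremum of the achievable rates is $\Cz(W)$.
\end{definition}

\subsection{Nested Channels}

\begin{definition}[Nested Channel]
A channel is \emph{nested} if, for any two inputs, the output sets are disjoint or one contains the other. It is \emph{unidirectional} if $\Xm=\Ym=\{0,\ldots,q-1\}$ and $W(y|x)>0$ exactly when $y\le x$.
\end{definition}

Order the inputs of a nested channel by inclusion of their output sets, and put inputs with equal output sets in any fixed linear order. The inputs above a given one form a chain, so $(\Xm,\le)$ is a forest whose roots are the maximal elements. If $v$ is not a root, let $v^+$ be its parent. Let $T_v=\{u:u\le v\}$. For a unidirectional channel, this is the usual order and $v^+=v+1$.

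The inputs that can produce a given output also form a chain. If $v$ is the least of them, they are exactly the inputs $x\ge v$. Relabeling that output as $v$ does not change which messages are compatible, and so does not change $\Cz$. We assume from now on that this has been done. Then $\Ym\subseteq\Xm$, and a codeword $\mathbf{x}$ is compatible with a received $\yb$ exactly when $\mathbf{x}\ge\yb$ in every coordinate.

\begin{definition}[Upgrades]
A channel $V$ from $\Xm$ to $\Xm$ is \emph{descending} if $V(v|x)=0$ unless $v\le x$. For a descending $W$, let $\Vm(W)$ be the set of descending $V$ with
\begin{align}
V(T_v|x)\le W(T_v|x)\quad\text{for all } v<x . \label{e:upgrade}
\end{align}
We call these channels the \emph{upgrades} of $W$.
\end{definition}

An upgrade moves the output toward the input. This always helps our decoder, but it can reduce the Shannon capacity. The set $\Vm(W)$ is convex and compact, and it contains $W$.

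\section{Main Result}

Consider a unidirectional channel on $\{0,1,2\}$. The outputs $0$ and $1$ both leave the inputs $1$ and $2$ possible, but in general they favor these inputs to different degrees. This soft information appears to be useless to our decoder. Now form an offset word by replacing each $0$ in the codeword with a $1$ or a $2$ at random. If the odds are chosen well, the outputs $0$ and $1$ say exactly the same thing about the offset, which can then be decoded by elimination without any loss. Given the offset, each position has only two possible inputs and one ambiguous output, so elimination is again lossless. The soft information has been converted into hard information. Such odds do not always exist, and when they fail to exist, an upgrade shows that the loss is unavoidable.

\begin{theorem}\label{t:main}
For every nested channel,
\begin{align*}
\Cz(W)=\max_P\min_{V\in\Vm(W)} I(P,V)=\min_{V\in\Vm(W)} C(V).
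\end{align*}
At any larger rate, the erasure probability tends to one.
\end{theorem}

The two expressions agree by the minimax theorem, since $I(P,V)$ is continuous, concave in $P$, and convex in $V$. Lemma \ref{l:achievable} shows that the first is achievable, and Lemma \ref{l:converse} shows that the second cannot be exceeded.

The matrix of a unidirectional channel is invertible, so its capacity-achieving input distribution is unique. This lets us say exactly when the protection is free.

\begin{theorem}\label{t:conjecture}
\begin{enumerate}
\item[(a)] Let $W$ be unidirectional, with capacity-achieving input $P$ and output $Q=PW$. Then $\Cz(W)=C(W)$ if and only if, for each $x$ with $P(x)>0$, the ratio $W(y|x)/Q(y)$ is nondecreasing in $y$ on $\{0,\ldots,x\}$.
\item[(b)] For each $q\ge3$, there is a nonempty open set of $q$-ary unidirectional channels on which $\Cz=C$, $P$ has full support, and (\ref{e:factor}) fails. Hence the Csisz\'ar--Narayan conjecture is false.
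\item[(c)] The conjecture is true for every channel, nested or not, with two inputs or two outputs.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{a:conjecture}. One explicit counterexample, worked out in Section \ref{s:examples}, is
\begin{align}
W=\begin{bmatrix}1&0&0\\ 1/2&1/2&0\\ 1/6&1/3&1/2\end{bmatrix},\quad \Cz=C=\log\frac{19}{12}, \label{e:example}
\end{align}
where the rows correspond to inputs. Appendix \ref{a:single} shows that, on this channel, the bound (\ref{e:single}) falls short of $\Cz$ for every finite block size.

\section{Codebook Construction}\label{s:codebook}

List the non-root symbols as $v_1,\ldots,v_K$, each one before all of its ancestors. Fix an input distribution $P$ and, for each $k$, a distribution $\nu_k$ on $\{x:x>v_k\}$. Define a Markov chain by $U_0=X\sim P$ and
\begin{align}
U_k=\begin{cases}U_{k-1}, & U_{k-1}\ne v_k,\\ \text{a fresh draw from }\nu_k, & U_{k-1}=v_k.\end{cases}\label{e:chain}
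\end{align}
Thus $U_0\le U_1\le\cdots\le U_K$, and $U_K$ is the root above $X$. Let $Y$ be the output of $W$ with input $X$, independent of the rest of the chain given $X$. Put
\begin{align}
B_k&=\mathbf{1}\{Y\le v_k\},\qquad R_k=I(U_{k-1};B_k|U_k),\nonumber\\
R(P,\nu,W)&=H(U_K)+\sum_{k=1}^K R_k . \label{e:rate}
\end{align}
This rate is continuous in $(P,\nu,W)$.

Suppose that $n$ times the law of $(U_0,\ldots,U_K)$ is integer valued, and fix $\delta>0$. The codebook is built as follows.
\begin{enumerate}
\item Take as top-level offsets all words $\ub_K$ whose type is the law of $U_K$.
\item For $k=K,\ldots,1$, give every word $\ub_k$ a set of $M_k=\lceil e^{n(R_k-\delta)}\rceil$ children. Draw them independently and uniformly from the words $\ub_{k-1}$ for which $(\ub_{k-1},\ub_k,\ldots,\ub_K)$ has joint type equal to the law of $(U_{k-1},U_k,\ldots,U_K)$. A child is thus a copy of its offset with a prescribed number of positions lowered to $v_k$.
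\item Each path down this tree is a message. Its codeword is the last word, $\ub_0$.
\end{enumerate}

The decoder reads off $\ub_K$ by replacing each output with its root. Having found $\ub_k$, it says that a child \emph{passes} if $y_i\le v_k$ at every position where that child equals $v_k$. If exactly one child passes, the decoder moves to it. Otherwise it erases.

\section{Achievability}

We first show that this code attains the rate (\ref{e:rate}) for any choice of offsets. We then describe the upgrade with the least mutual information and read off the best offsets from its posterior distributions.

\subsection{Erasure Probability}

\begin{lemma}\label{l:rate}
For all $P$ and $\nu$, the rate $R(P,\nu,W)$ is achievable.
\end{lemma}
\begin{IEEEproof}
By continuity, we may take $P$ and $\nu$ rational. We may also take $n$ to be a multiple of a common denominator, since other blocklengths can be reached by padding. For large $n$, the code has rate at least $R(P,\nu,W)-(K+1)\delta$.

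The words on the true path satisfy $\yb\le\ub_0\le\ub_{k-1}$, so the true child always passes. By induction, the decoder never leaves the true path. It therefore makes no undetected errors, whichever codebook is drawn.

Fix a layer $k$, and condition on the true path and on $\yb$. Group the positions into cells according to the value $c$ of $(u_{k,i},\ldots,u_{K,i})$. Let $n_c$ be the size of cell $c$, let $l_c$ be the number of its positions that each child lowers, and let $b_c$ be the number of its positions with $y_i\le v_k$. Since the true child passes, $b_c\ge l_c$. Any other child chooses its lowered positions uniformly and independently in each cell. It passes with probability
\begin{align*}
\prod_c\frac{\binom{b_c}{l_c}}{\binom{n_c}{l_c}}\le\prod_c (n+1)\,e^{\,b_ch(l_c/b_c)-n_ch(l_c/n_c)},
\end{align*}
where $b_ch(l_c/b_c)$ is zero if $b_c=0$.

Write $Z=(U_k,\ldots,U_K)$. By construction, $n_c/n=\P(Z=c)$ and $l_c/n=\P(Z=c,U_{k-1}=v_k)$. The joint type of the true path is fixed, so the weak law of large numbers gives $b_c/n\to\P(Z=c,B_k=1)$ in probability. When $B_k=0$ we have $U_{k-1}=U_k$. It follows that
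\begin{align*}
&\frac1n\sum_c\big[n_ch(l_c/n_c)-b_ch(l_c/b_c)\big]\\
&\qquad\to H(U_{k-1}|Z)-H(U_{k-1}|Z,B_k)=R_k
\end{align*}
in probability. The last equality holds because $Z$ is independent of $(U_{k-1},Y)$ given $U_k$.

There are $M_k-1\le e^{n(R_k-\delta)}$ false children. By the union bound, the probability that one of them passes is at most $e^{-n\delta/2}+o(1)$. Summing over the $K$ layers shows that the erasure probability vanishes on average over codebooks, and hence for some sequence of codebooks. Now let $\delta\to0$.
\end{IEEEproof}

\subsection{The Least Informative Upgrade}

In the next two lemmas, $W$ is any descending channel on the forest, and we assume that
\begin{align}
P(x)>0\quad\text{and}\quad W(x|x)>0\quad\text{for all }x. \label{e:positive}
\end{align}
Let $V$ minimize $I(P,V)$ over $\Vm(W)$, and let $Y'$ be its output. Applying (\ref{e:upgrade}) to the children of $x$ gives $V(x|x)\ge W(x|x)>0$. Hence every output has positive probability, and the posterior
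\begin{align*}
\pi_v(x)=\P(X=x\,|\,Y'=v)
\end{align*}
is well defined. It is supported on $\{x:x\ge v\}$, and $\pi_v(v)>0$.

\begin{lemma}\label{l:posterior}
For all $v<x$, we have $\pi_v(x)\le\pi_{v^+}(x)$. If this inequality is strict, then $V(T_v|x)=W(T_v|x)$.
\end{lemma}
\begin{IEEEproof}
Suppose that we move joint probability from a pair $(x,y)$ that has positive probability to a pair $(x,y')$. The one-sided derivative of the mutual information with respect to the amount moved is
\begin{align}
\log\pi_{y'}(x)-\log\pi_y(x), \label{e:derivative}
\end{align}
which is $-\infty$ if $\pi_{y'}(x)=0$. A move between $(x,v)$ and $(x,v^+)$ affects only one of the constraints (\ref{e:upgrade}), the one for the pair $v,x$.

If $\pi_v(x)>\pi_{v^+}(x)$, a small move from $v$ to $v^+$ is feasible and makes (\ref{e:derivative}) negative. If $\pi_v(x)<\pi_{v^+}(x)$ and $V(T_v|x)<W(T_v|x)$, the same is true of a small move from $v^+$ to $v$. Either case contradicts the minimality of $V$.
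\end{IEEEproof}

\subsection{Choosing the Offsets}

\begin{lemma}\label{l:offsets}
Under (\ref{e:positive}), the choice
\begin{align}
\nu_k(x)=\frac{\pi_{v_k^+}(x)-\pi_{v_k}(x)}{\pi_{v_k}(v_k)},\qquad x>v_k, \label{e:nu}
\end{align}
gives $R(P,\nu,W)=I(P,V)$.
\end{lemma}
\begin{IEEEproof}
The numerators are nonnegative by Lemma \ref{l:posterior}, and they sum to $1-(1-\pi_{v_k}(v_k))$. So $\nu_k$ is a distribution. By design, step $k$ of the chain (\ref{e:chain}) carries the law $\pi_{v_k}$ to the law $\pi_{v_k^+}$. We first evaluate the rate over $V$ and then transfer the result to $W$.

\emph{Step 1: The tests lose nothing over $V$.} Take $Y'$ independent of the rest of the chain given $X$. Let $a_k(y)$ be the least symbol $v\ge y$ that is not among $v_1,\ldots,v_k$. We claim that
\begin{align}
\P(U_k=\cdot\,|\,Y'=y)=\pi_{a_k(y)} . \label{e:claim}
\end{align}
This holds for $k=0$. Assume it for $k-1$, and recall that all symbols below $v_k$ appear earlier in the list. If $y\le v_k$, then $a_{k-1}(y)=v_k$ and $a_k(y)=v_k^+$, so (\ref{e:claim}) follows from the design of $\nu_k$. Otherwise $U_{k-1}\ne v_k$, because $U_{k-1}\ge Y'$. In that case $U_k=U_{k-1}$ and $a_k(y)=a_{k-1}(y)$. This proves the claim.

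Let $B_k'=\mathbf{1}\{Y'\le v_k\}$. By (\ref{e:claim}), the law of $(U_{k-1},U_k)$ given $Y'=y$ is the same for all $y\le v_k$. For every other $y$, we have $U_{k-1}=U_k$. Hence $U_{k-1}$ is independent of $Y'$ given $(U_k,B_k')$. Since $Y',U_0,\ldots,U_K$ is a Markov chain and $U_K$ is a function of $Y'$,
\begin{align*}
I(P,V)&=I(U_K;Y')+\sum_k I(U_{k-1};Y'|U_k)\\
&=H(U_K)+\sum_k I(U_{k-1};B_k'|U_k).
\end{align*}

\emph{Step 2: The tests perform equally well over $W$.} The law of the chain does not depend on the channel. It therefore suffices to show, for every $x$ with $\P(U_k=x)>0$, that
\begin{align}
I(U_{k-1};B_k'|U_k=x)=I(U_{k-1};B_k|U_k=x). \label{e:transfer}
\end{align}
If step $k$ never raises $v_k$ to $x$, then $U_{k-1}=x$ on this event and both sides are zero.

Otherwise $x>v_k$ and $\nu_k(x)>0$. On the event $U_k=x$ we have $X\le x$. We cannot have $v_k<X<x$, since such an $X$ is unchanged by the first $k$ steps. Three cases remain.
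\begin{itemize}
\item If $X\le v_k$, then $B_k=B_k'=1$.
\item If $X$ and $v_k$ are incomparable, then no symbol lies below both, so $B_k=B_k'=0$.
\item If $X=x$, then Lemma \ref{l:posterior} and $\nu_k(x)>0$ give $V(T_{v_k}|x)=W(T_{v_k}|x)$.
\end{itemize}
In each case, $B_k$ and $B_k'$ have the same law given $X$. Both are independent of the chain given $X$. Therefore $(U_{k-1},B_k)$ and $(U_{k-1},B_k')$ have the same law given $U_k=x$, which proves (\ref{e:transfer}).
\end{IEEEproof}

\begin{lemma}\label{l:achievable}
For every nested $W$ and every $P$, the rate $\min_{V\in\Vm(W)}I(P,V)$ is achievable.
\end{lemma}
\begin{IEEEproof}
Let $P_\epsilon$ be $P$ mixed with weight $\epsilon$ of the uniform distribution. Let $W_\epsilon$ be $W$ mixed with weight $\epsilon$ of the identity channel. This pair satisfies (\ref{e:positive}), and $\Vm(W_\epsilon)\subseteq\Vm(W)$. By Lemma \ref{l:offsets}, there are offsets $\nu^\epsilon$ with
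\begin{align*}
R(P_\epsilon,\nu^\epsilon,W_\epsilon)\ge\min_{V\in\Vm(W)}I(P_\epsilon,V).
\end{align*}
Let $\epsilon\to0$ along a sequence on which $\nu^\epsilon$ converges, say to $\nu$. Both sides are continuous, so $R(P,\nu,W)\ge\min_{V\in\Vm(W)}I(P,V)$. Now apply Lemma \ref{l:rate}.
\end{IEEEproof}

\section{Converse}

The upper bound has two steps. We first realize an upgrade as a genie who moves each output toward the input. We then observe that the genie can only shorten the list of compatible messages, so that a code for $W$ is also an ordinary code for the upgrade.

\begin{lemma}\label{l:converse}
Let $W$ be nested and $V\in\Vm(W)$. At any rate above $C(V)$, the erasure probability over $W$ tends to one.
\end{lemma}
\begin{IEEEproof}
Fix an input $x$ and start from the distribution $W(\cdot|x)$. Visit the symbols $v<x$ from the bottom up, and pass the mass $W(T_v|x)-V(T_v|x)\ge0$ from $v$ to its parent. The mass present at $v$ just before this step is
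\begin{align*}
W(T_v|x)-\sum_{u:\,u^+=v}V(T_u|x).
\end{align*}
So the step is feasible and leaves exactly $V(v|x)$ behind. This produces a coupling of $Y\sim W(\cdot|x)$ and $Y'\sim V(\cdot|x)$ with $Y\le Y'\le x$.

Apply the coupling independently at each position. Then $\yb'$ is the output of the memoryless channel $V$. If the decoder for $W$ does not erase, the transmitted message is the only one whose codeword lies above $\yb$. It is then also the only one whose codeword lies above $\yb'$. Hence the same codebook can be decoded over $V$ with an error probability no larger than the erasure probability over $W$. By the strong converse for discrete memoryless channels \cite{wolfowitz57}, that error probability tends to one at any rate above $C(V)$.
\end{IEEEproof}

This completes the proof of Theorem \ref{t:main}.

\begin{remark}
The coupling can be applied to each of several nested channels used in parallel. Since the Shannon capacity is additive, so is $\Cz$ for such channels, even though their product need not be nested.
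\end{remark}

\section{Examples}\label{s:examples}

For $1/6\le t<1/2$, consider
\begin{align*}
W_t=\begin{bmatrix}1&0&0\\ 1/2&1/2&0\\ t&1/2-t&1/2\end{bmatrix}.
\end{align*}
Factorization would force
\begin{align}
W(0|1)W(1|2)=W(1|1)W(0|2), \label{e:cycle}
\end{align}
which holds only at $t=1/4$.

Let $s(t)=\frac12t^{2t}(2-4t)^{1-2t}$. This function is log-convex, with $s(1/6)=1/3$, minimum $s(2/5)=1/5$, and limit $1/4$ as $t\to1/2$. In particular $s\le1/3$, so the input distribution
\begin{align*}
P\propto\Big(\tfrac34+s(1-4t),\ \ \tfrac12-2s(1-2t),\ \ 2s\Big)
\end{align*}
has full support. Its output distribution is $Q\propto(1,\frac14,s)$. Each row of $W_t$ has divergence $\log(\frac54+s)$ from $Q$. Hence $P$ achieves capacity and
\begin{align*}
C(W_t)=\log\big(\tfrac54+s(t)\big).
\end{align*}

The ratios $W_t(y|x)/Q(y)$ are proportional to $(\frac12,2)$ for $x=1$ and to $(t,\,2-4t,\,\frac1{2s})$ for $x=2$. They are nondecreasing exactly when $t\le2/5$. By Theorem \ref{t:conjecture}(a), $\Cz=C$ on the whole interval $[1/6,2/5]$. Every point of this interval other than $1/4$ is a counterexample.

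For $t>2/5$, the channel $V=W_{2/5}$ is an upgrade of $W_t$. Let $P$ and $Q$ now be its capacity-achieving input and output, and put $r=V/Q$. For any $V'\in\Vm(W_t)$,
\begin{align*}
I(P,V')&\ge\sum_{x,y}P(x)V'(y|x)\log r(x,y)\\
&\ge\sum_{x,y}P(x)W_t(y|x)\log r(x,y)=C(V).
\end{align*}
The first step holds because $P(x)r(x,y)$ is a distribution in $x$ for each $y$. The second uses the monotonicity of $r$, and the last uses $r(2,0)=r(2,1)$. Theorem \ref{t:main} now gives $\Cz(W_t)=C(V)$. Altogether,
\begin{align*}
\Cz(W_t)=\log\Big(\tfrac54+s\big(\min\{t,\tfrac25\}\big)\Big).
\end{align*}
Beyond $t=2/5$, the Shannon capacity rises again while $\Cz$ stays at $\log(29/20)$.

The case $t=1/6$ is the channel (\ref{e:example}), and it can be checked from Lemma \ref{l:rate} alone. Here $P=(31,2,24)/57$. With $v_1=0$ and $v_2=1$, the rule (\ref{e:nu}) raises a $0$ to a $1$ with probability $3/31$ and to a $2$ otherwise. The two layers have rates
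\begin{align*}
R_2&=h\big(\tfrac{12}{57}\big)-\tfrac{52}{57}h\big(\tfrac{12}{52}\big)\approx0.0218,\\
R_1&=\tfrac1{57}\Big[5h\big(\tfrac15\big)-2h\big(\tfrac12\big)+52h\big(\tfrac{20}{52}\big)-24h\big(\tfrac{20}{24}\big)\Big]\\
&\approx0.4377 .
\end{align*}
Expanding the entropies gives $R_1+R_2=\log(57/36)=\log(19/12)$ exactly.

\section{Conclusions}

We have found the zero-undetected-error capacity of all nested channels. Within this class, undetected errors can be ruled out at no cost in rate on an open set of channels that do not factorize, which refutes the conjecture of Csisz\'ar and Narayan. We have not characterized the equality $\Cz=C$ for arbitrary channels. Our method needs one output set to lie inside another, and it says nothing about the cyclic channel on three symbols in which each input reaches two outputs. That channel is a natural next case.

\appendices

\section{Proof of Theorem \ref{t:conjecture}}\label{a:conjecture}

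\emph{Part (a).} For $P'\ne P$, we have $\min_VI(P',V)\le I(P',W)<C(W)$. So by Theorem \ref{t:main}, $\Cz=C$ if and only if $W$ minimizes the convex function $I(P,\cdot)$ over $\Vm(W)$.

A capacity-achieving output distribution is positive on every reachable output. Hence $r(x,y)=W(y|x)/Q(y)$ is positive and finite for $y\le x$. After summation by parts, the derivative of $I(P,\cdot)$ at $W$ in the direction $V-W$ is
\begin{align*}
\sum_xP(x)\sum_{j<x}\big[W(T_j|x)-V(T_j|x)\big]\log\frac{r(x,j+1)}{r(x,j)} .
\end{align*}
For $V\in\Vm(W)$ the brackets are nonnegative, and any one of them can be made positive while the others are zero. So the derivative is nonnegative for all $V$ exactly when the stated monotonicity holds.

\emph{Part (b).} Consider the loss channel
\begin{align*}
W(y|x)=\binom xy\eta^y(1-\eta)^{x-y},\qquad 0<\eta<1,
\end{align*}
in which each of $x$ particles survives with probability $\eta$. The maximizer $P$ is unique at every invertible channel and is therefore continuous there. As $\eta\to1$, the channel tends to the identity, so $P$ and $Q$ tend to the uniform distribution. Meanwhile $W(y|x)/W(y+1|x)\to0$ for $y<x$.

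For $\eta$ close to one, then, $P$ has full support and the ratios in part (a) are strictly increasing. Also, the left side of (\ref{e:cycle}) is twice the right side, so $W$ does not factorize. All three properties persist under small perturbations within the unidirectional channels.

\emph{Part (c).} Assume that $\Cz=C$. If $C=0$, a single input achieves capacity and (\ref{e:factor}) holds on it. So let $C>0$.

Suppose first that $\Xm=\{0,1\}$. Form $W'$ by merging all outputs that both inputs can reach. This does not change which messages are compatible, so
\begin{align*}
C(W)=\Cz(W')\le C(W')\le C(W).
\end{align*}
A capacity-achieving input $P$ for $W'$ has full support and satisfies $I(P,W')=I(P,W)$. Equality in the data processing inequality forces $W(y|1)/W(y|0)$ to be constant over the merged outputs. Take $A(0)=1$ and let $A(1)$ be this constant (or $1$ if no outputs were merged). Solving for $B$ then gives (\ref{e:factor}).

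Suppose next that there are two outputs. Since $\Cz>0$, some entry of $W$ is zero. The row containing it is one of the two extreme rows, and every row is a mixture of these two. Capacity is thus achieved on the two extreme rows. They have at most three positive entries between them, so they factorize. \hfill\IEEEQED

\section{Offset Codes Versus Single-Layer Codes}\label{a:single}

Let $L_m$ be $1/m$ times the bound (\ref{e:single}) for the product channel $W^m$. This is the rate guaranteed by a single layer of codewords built from blocks of $m$ symbols, and $L_m\to\Cz$ as $m\to\infty$ \cite{acz96}. On our counterexamples, the limit is never reached.

\begin{lemma}
Let $W$ be unidirectional with $q\ge3$. Suppose that its capacity-achieving input $P$ has full support and that (\ref{e:cycle}) fails. Then $L_m<C(W)$ for every $m$.
\end{lemma}
\begin{IEEEproof}
Since $W^m$ is invertible, $P^m$ is its only capacity-achieving input. Let $\bar x$ denote the block $(x,0,\ldots,0)$. In the joint input-output law, add $\theta$ to the probabilities of $(\bar1,\bar0)$ and $(\bar2,\bar1)$, and subtract $\theta$ from those of $(\bar1,\bar1)$ and $(\bar2,\bar0)$. For small $|\theta|$, this preserves the support and both marginals. The derivative of the mutual information at $\theta=0$ is
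\begin{align*}
\log\frac{W(0|1)W(1|2)}{W(1|1)W(0|2)}\ne0 .
\end{align*}
A small $\theta$ of the right sign therefore lowers the mutual information. By continuity, the same $\theta$ keeps the minimum in (\ref{e:single}) bounded away from $mC(W)$ for all inputs in an open neighborhood of $P^m$. Outside that neighborhood, the mutual information across $W^m$ is itself bounded away from $mC(W)$, by compactness.
\end{IEEEproof}

On the channel (\ref{e:example}), two layers of single-letter offsets thus attain a rate that the single-layer bound misses at every block size. This parallels the advantage of offset codes over conical codes found in \cite{nsd13}.

\end{document}
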